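# Distality and contraction groups for solvable groups of automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raja and Shah proved that distality and pointwise distality are equivalent for actions of generalized $\overline{FC}$-groups on locally compact groups. For discrete acting groups, this is the virtually polycyclic case. We prove the equivalence for a larger class that contains every compactly generated solvable group. Such a group acts distally if and only if all its elements have trivial contraction groups. On a totally disconnected group, we show that the contraction groups topologically generate the discrete residual of the action. The equivalence fails for finitely generated elementary amenable groups.

## 1. Introduction

All actions on locally compact groups are continuous and by automorphisms. An action of $\Gamma$ on $G$ is *distal* if $e\notin\overline{\Gamma x}$ for all $x\ne e$. It is *pointwise distal* if every cyclic subgroup acts distally. For $\gamma\in\Gamma$ and $H\le\Gamma$, put
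$$C(\gamma)=\{x\in G:\gamma^n(x)\to e\text{ as }n\to+\infty\},\qquad T_H=\overline{\langle C(\gamma):\gamma\in H\rangle}.$$
The group $G$ is *$\Gamma$-Lie projective* if it has arbitrarily small compact normal $\Gamma$-invariant subgroups with Lie quotient.

### Previous results

Pointwise distality implies distality when $G$ is a Lie group (Abels [1], Conze–Guivarc'h [5]). For general $G$, the best result I know of is that of Raja and Shah [14, Theorem 3.6]. They assume that $\Gamma$ is a *generalized $\overline{FC}$-group*: it has a finite series of closed normal subgroups whose factors are compactly generated and have relatively compact conjugacy classes. This extended work of Jaworski–Raja [9] and Raja [12]. Raja and Shah also proved that a single automorphism $\gamma$ is distal exactly when $C(\gamma^{\pm1})$ are trivial [14, Theorem 4.1].

For totally disconnected $G$, Reid [15] proved that $T_\Gamma$ is the intersection of the open invariant subgroups, provided $\Gamma$ has a polycyclic subgroup with cocompact closure.

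For discrete $\Gamma$, the hypotheses in both [14] and [15] say that $\Gamma$ is virtually polycyclic.

### New results

Let $\mathcal S$ be the class of compactly generated locally compact groups $\Gamma$ with a series of closed normal subgroups
$$\Gamma=N_0\ge N_1\ge\dots\ge N_d=\Gamma^0 \tag{1}$$
in which each $N_k/N_{k+1}$ is compact or abelian. Here $\Gamma^0$ is the identity component. **The factors need not be compactly generated.** Compactly generated open subgroups of groups in $\mathcal S$ are again in $\mathcal S$.

A compactly generated group with relatively compact conjugacy classes has compact closed commutator subgroup [6]. Hence $\mathcal S$ contains all generalized $\overline{FC}$-groups. It also contains all compactly generated solvable groups, including lamplighter groups and finitely generated free solvable groups of every derived length.

**Theorem A.** *Let $\Gamma\in\mathcal S$ act on a locally compact group $G$. The following are equivalent.*

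1. *The action is distal.*
2. *The action is pointwise distal.*
3. *$C(\gamma)=\{e\}$ for every $\gamma\in\Gamma$.*

*When they hold, $G$ has an open, almost connected, $\Gamma$-invariant subgroup that is $\Gamma$-Lie projective. If $G$ is also Lie projective, then $G$ is $\Gamma$-Lie projective.*

In particular, a group in $\mathcal S$ whose inner automorphisms have trivial contraction groups is distal and Lie projective. Thus Proposition 2.6, Theorems 3.3 and 3.6, and Corollary 3.7 of [14] all extend to $\mathcal S$.

The next theorem makes no distality assumption.

**Theorem B.** *Let $\Gamma\in\mathcal S$ act on a locally compact group $G$.*

1. *If $G$ is totally disconnected, there is an open $\Gamma$-invariant subgroup $O$ such that $T_\Gamma\trianglelefteq O$, the quotient $O/T_\Gamma$ is compact, and this quotient has arbitrarily small open $\Gamma$-invariant subgroups. In particular, $T_\Gamma$ is the intersection of the open $\Gamma$-invariant subgroups of $G$.*
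2. *If $G$ is compact and metrizable, then $T_\Gamma$ is normal, and $\Gamma$ acts ergodically on $T_\Gamma$ and distally on $G/T_\Gamma$.*

**Theorem C.** *There is a finitely generated (locally finite)-by-cyclic group with a pointwise distal action on $(\mathbb Z/2)^{\mathbb N}$ that is ergodic and not distal.*

So "solvable" cannot be replaced by "elementary amenable". It is well known that compact generation cannot be dropped either: the shift action of an infinite abelian torsion group is a counterexample.

That counterexample also explains why one cannot argue upwards along (1), as in the polycyclic case: the conclusion can fail for the groups $N_k$. We argue downwards instead. The main algebraic step is a Burnside-type theorem for infinite-dimensional representations (Theorem 3.1). For permutation representations of discrete solvable groups it follows from a theorem of Passman [11]. His theorem would suffice for Theorem A when $\Gamma$ is discrete solvable and $G$ is profinite.

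### Quoted results

Besides standard structure theory, we use the following facts about an automorphism $\alpha$ of a locally compact group $G$. Numbering follows the arXiv versions.

* **(F1)** $\langle\alpha\rangle$ acts distally if and only if $C(\alpha^{\pm1})=\{e\}$ [14, Theorem 4.1].
* **(F2)** If $\alpha$ is distal, it is distal on $G/G^0$, and on $G/K$ for every compact normal invariant subgroup $K$ [13, Theorems 3.1 and 3.3].
* **(F3)** If $G$ is compact and $\alpha$ is distal, then $G$ is $\langle\alpha\rangle$-Lie projective [14, Lemma 2.5].
* **(F4)** For any group $\Gamma$, a pointwise distal action on a $\Gamma$-Lie projective group is distal [14, Lemma 3.2].
* **(F5)** If $G$ is totally disconnected and $S$ is a closed invariant subgroup, then $\{x:\alpha^n(x)S\to S\}=C(\alpha)S$ ([2, Theorem 3.8] and [7]).
* **(F6)** If $G$ is totally disconnected, then $T_{\langle\alpha\rangle}$ has open normalizer. The open $\alpha$-invariant subgroups give a neighbourhood base at the trivial coset of $G/T_{\langle\alpha\rangle}$ [15, Corollaries 1.3 and 1.12].
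* **(F7)** If $G$ is compact and metrizable, then $\overline{C(\alpha)}$ is normal and $\alpha$ is distal on the quotient [8].

## 2. Solvable Lie algebras of operators

In Sections 2 and 3, $V$ is a vector space over $\mathbb Q$, and $W,W'$ always denote finite-dimensional subspaces. Give $\operatorname{End}(V)$ the topology of pointwise convergence, with $V$ discrete. Composition is jointly continuous. For a Lie algebra $\mathfrak a\subset\operatorname{End}(V)$, write $\mathfrak a_W=\{x\in\mathfrak a:xW=0\}$.

**Proposition 2.1.** *Suppose finitely many locally nilpotent operators on $V$ generate a solvable Lie algebra $\mathfrak g_0$. Then every $W$ lies in a finite-dimensional $\mathfrak g_0$-invariant subspace.*

For derivations of finitely generated algebras, results of this kind are proved in [3, 4]. There some $W$ has zero annihilator, which we cannot assume. The opening step below adapts an argument of Kac [10].

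*Proof.* The closure $\mathfrak g$ of $\mathfrak g_0$ is solvable, and $\mathfrak g=\mathfrak g_0+\mathfrak g_W$ for all $W$.

Let $Y$ be the set of locally nilpotent elements of $\mathfrak g$. For $x,y\in Y$ and $s\in\mathbb Q$, the series
$$e^{sy}xe^{-sy}=\sum_n s^n(\operatorname{ad}y)^nx/n!$$
is a finite sum on each $W$, so its value lies in $Y$. Polynomial interpolation gives $[y,x]\in\operatorname{span}Y+\mathfrak g_W$. The closed span of $Y$ is therefore a subalgebra containing the generators. Hence
$$\mathfrak g=\operatorname{span}Y+\mathfrak g_W\quad\text{for every }W. \tag{2}$$

Call a subspace $E\subset\mathfrak g$ *bounded* if $EW$ has finite-dimensional span for every $W$. Equivalently, $E\cap\mathfrak g_W$ has finite codimension in $E$ for every $W$. If $E$ is bounded and $y\in Y$, then $\mathbb Q[\operatorname{ad}y]E$ is bounded, because it maps $W$ into the span of $\mathbb Q[y]E\,\mathbb Q[y]W$.

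We prove by induction along the derived series that
$$\mathfrak g_W+\mathfrak g^{(k)}\text{ has finite codimension in }\mathfrak g\text{ for every }W. \tag{3}$$
This is trivial for $k=0$. Assume it for $\mathfrak n=\mathfrak g^{(k)}$, put $\mathfrak m=[\mathfrak n,\mathfrak n]$, fix $W$, and let $\mathfrak h=\mathfrak g_W+\mathfrak n$.

*Step 1: two ideals.* By (2), choose $y_1,\dots,y_r\in Y$ forming a basis modulo $\mathfrak h$. The Poincaré–Birkhoff–Witt (PBW) theorem gives $U(\mathfrak g)=U(\mathfrak h)\mathbb Q[y_1]\cdots\mathbb Q[y_r]$. Put $W'=\mathbb Q[y_r]\cdots\mathbb Q[y_1]W$. Then
$$\mathbb Q[\operatorname{ad}y_1]\cdots\mathbb Q[\operatorname{ad}y_r]\,\mathfrak g_{W'}\subset\mathfrak g_W.$$
Let $\mathfrak p$ and $\mathfrak d$ be the ideals of $\mathfrak g$ generated by $\mathfrak g_{W'}+\mathfrak n$ and $\mathfrak n_{W'}+\mathfrak m$, respectively. Both $\mathfrak h$ and $\mathfrak n_W+\mathfrak m$ are $\mathfrak h$-invariant, so
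$$\mathfrak p\subset\mathfrak h,\qquad\mathfrak d\subset\mathfrak n_W+\mathfrak m.$$
By (3) for $W'$, the ideal $\mathfrak p$ has finite codimension.

*Step 2: each $a\in\mathfrak n$ generates an ideal that is finite-dimensional modulo $\mathfrak d$.* The subalgebra $\mathfrak q=\mathfrak g_{W'+aW'}+\mathfrak n$ has finite codimension, and $[\mathfrak q,a]\subset\mathfrak n_{W'}+\mathfrak m\subset\mathfrak d$. Choose $y'_1,\dots,y'_l\in Y$ forming a basis modulo $\mathfrak q$. By PBW, the ideal generated by $a$ lies in
$$\mathbb Q[\operatorname{ad}y'_1]\cdots\mathbb Q[\operatorname{ad}y'_l]\,a+\mathfrak d.$$
The first summand is a bounded subspace of $\mathfrak n$. It is therefore finite-dimensional modulo $\mathfrak n_{W'}\subset\mathfrak d$.

*Step 3: $\mathfrak h$ is generated by $\mathfrak g_W$ and finitely many elements.* Choose $z_1,\dots,z_u\in Y$ forming a basis modulo $\mathfrak p$, and let $Z$ be their span. Choose a finite-dimensional $F\subset\mathfrak p$ such that $Z+F$ contains $[Z,Z]$ and the generators of $\mathfrak g_0$. Let $\mathfrak s\subset\mathfrak p$ be the subalgebra generated by the bounded subspace
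$$E=\mathbb Q[\operatorname{ad}z_1]\cdots\mathbb Q[\operatorname{ad}z_u]F.$$

We claim that every word in the $\operatorname{ad}z_i$ maps $F$ into $\mathfrak s$. This holds by definition for ordered words. Interchanging two adjacent letters changes the value at $f\in F$ by a term $\omega_1[z+f',\omega_2f]$, where $z\in Z$, $f'\in F$, and $\omega_1,\omega_2$ are the remaining parts of the word. By the Leibniz rule, this term is a linear combination of shorter words applied to elements of $F$, and of brackets of such. Induction on length proves the claim.

It follows that $Z+\mathfrak s$ is a subalgebra containing $\mathfrak g_0$. So $\mathfrak g=Z+\mathfrak s+\mathfrak g_{W'}$, and hence $\mathfrak p=\mathfrak s+\mathfrak g_{W'}$. Since $E$ is bounded and $\dim\mathfrak h/\mathfrak p<\infty$, Step 3 follows.

The finitely many elements in Step 3 can be chosen in $\mathfrak n$. If $\mathfrak a$ is the ideal they generate, then $\mathfrak h=\mathfrak g_W+\mathfrak a$. By Step 2, $\mathfrak a$ is finite-dimensional modulo $\mathfrak d\subset\mathfrak g_W+\mathfrak m$. This proves (3) for $k+1$.

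By solvability, $\mathfrak g_W$ has finite codimension. Choose a basis $y_1,\dots,y_r\in Y$ modulo $\mathfrak g_W$. Then $U(\mathfrak g)W=\mathbb Q[y_1]\cdots\mathbb Q[y_r]W$ is finite-dimensional. ∎

## 3. A Burnside-type theorem

An operator is *locally quasi-unipotent* if every vector lies in a finite-dimensional invariant subspace on which some positive power of the operator is unipotent. A *cyclic product* in $\Gamma$ is a subset $\langle t_1\rangle\cdots\langle t_r\rangle$. Every finite set lies in a cyclic product, and every virtually polycyclic group is one. For $A\le\Gamma$, let $A_W$ be the pointwise stabilizer of $W$ in $A$.

**Theorem 3.1.** *Let $\Gamma\in\mathcal S$ act linearly on $V$ with open stabilizers, and suppose every element is locally quasi-unipotent. Then for every $W$ there is a cyclic product $B$ with $\Gamma=B\Gamma_W$. In particular, every orbit has finite-dimensional span.*

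We keep these hypotheses until the theorem is proved.

For $\gamma\in\Gamma$, define $\log\gamma$ to be $m^{-1}\log(\gamma^m)$ on any finite-dimensional $\gamma$-invariant subspace where $\gamma^m$ is unipotent. This is a well-defined locally nilpotent operator on $V$. For every $W$ there is $m\ge1$ with
$$\gamma^n|_W=e^{n\log\gamma}|_W\qquad(n\in m\mathbb Z). \tag{4}$$

**Lemma 3.2.** *The set $X=\{\log\gamma:\gamma\in\Gamma\}$ generates a solvable Lie algebra.*

*Proof.* The set $X$ is invariant under conjugation by $\Gamma$. Thus, by (4), for $x,y\in X$ and any $W$, the operator $e^{nx}ye^{-nx}$ agrees on $W$ with an element of $X$ for infinitely many $n$. Interpolation shows that $[x,y]$ lies in the closed span $\mathfrak l$ of $X$. So $\mathfrak l$ is a Lie algebra.

A *family* is a map $c:\mathbb Q^n\to GL(V)$ that is a finite product of factors $e^{\pm s_jx}$, where $x\in X$ and $s_j$ is a coordinate. Each $c(s)^{\pm1}v$ is polynomial in $s$, and $c(0)=1$. Say that $c$ is *approximable in* $N\le\Gamma$ if, for every $W$, the set of $s$ for which $c(s)$ agrees on $W$ with an element of $N$ is Zariski dense. By (4), each $e^{sx}$ with $x\in X$ is approximable in $\Gamma$.

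Given families $c,c'$, a group word $\omega$ and a subspace $W$, there is $W'$ with the following property. If $c(s),c'(s')$ agree on $W'$ with $g,g'$, then $\omega(c(s),c'(s'))$ agrees on $W$ with $\omega(g,g')$. Indeed, let $W'$ be spanned by $W$ and its images under all terminal subwords, for all $s,s'$.

Suppose $c,c'$ are approximable in $N_k$, and let $s,s'$ be independent tuples of variables.

* If $N_k/N_{k+1}$ is abelian, this property shows that $[c(s),c'(s')]$ is approximable in $N_{k+1}$.
* If $N_k/N_{k+1}$ is compact, then $c(s)c(s')^{-1}$ is approximable in $N_{k+1}$. To see this, take $W'$ as above. For a dense set of $s$, choose $g_s\in N_k$ agreeing with $c(s)$ on $W'$. The subgroup $N_{k+1}(N_k)_{W'}$ has finite index in $N_k$, so the $g_s$ lie in a single left coset of it for a dense set of $s$. After right multiplication by elements of $(N_k)_{W'}$, they lie in a single coset of $N_{k+1}$. Then $g_sg_{s'}^{-1}\in N_{k+1}$.

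In the second case, setting $s'=0$ recovers $c(s)$.

Let $\ell$ be the number of abelian factors in (1), and let $\delta_\ell$ be the $\ell$-th derived commutator word. By induction along (1), for any $x_j\in X$ the family
$$\delta_\ell(e^{s_1x_1},\dots,e^{s_{2^\ell}x_{2^\ell}})$$
is a specialization of a family approximable in $\Gamma^0$. Since $\Gamma^0$ acts trivially on $V$, it is identically $1$. Its coefficient of $s_1\cdots s_{2^\ell}$ is the corresponding iterated Lie bracket $\delta_\ell(x_1,\dots,x_{2^\ell})$, which therefore vanishes. This identity extends to $\mathfrak l$ by multilinearity and continuity. ∎

Call $A\le\Gamma$ *small* if, for every $W$, it is generated by $A_W$ and finitely many further elements. It suffices to check this for a cofinal family of subspaces $W$. Cyclic subgroups are small. So is $\Gamma$, since it is compactly generated and $\Gamma_W$ is open.

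**Lemma 3.3.**

1. *If $A$ is small and $t\in\Gamma$, then $A^*=\langle t^nAt^{-n}:n\in\mathbb Z\rangle$ is small.*
2. *If $P\trianglelefteq\Gamma$ contains some $\Gamma_W$ and $\Gamma/P$ is virtually polycyclic, then $P$ is small.*

*Proof.* (1) Take $W$ to be $t$-invariant, so that $t$ normalizes $A^*_W$. Write $A=\langle A_W,F\rangle$ with $F$ finite, and let $a\in F$.

By Lemma 3.2 and Proposition 2.1, some $W'\supset W$ is invariant under $x=\log t$ and $y=\log(ata^{-1})$. By Lie's theorem, these two nilpotent operators on $W'$ are simultaneously strictly triangularizable over $\overline{\mathbb Q}$. By (4), there is therefore $m\ge 1$ such that $\Delta=\langle t^m,at^ma^{-1}\rangle$ preserves $W'$ and acts on it as a finitely generated nilpotent group.

The elements $t^{mn}at^{-mn}a^{-1}$ lie in $\Delta\cap A^*$, whose image in $GL(W')$ is finitely generated. Hence all $t^{mn}at^{-mn}$ lie in a group generated by $A^*_W$ and a finite subset of $A^*$. Conjugating by $1,t,\dots,t^{m-1}$ and letting $a$ run over $F$ proves (1).

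(2) There is a subnormal series from $\Gamma$ to $P$ with finite or infinite cyclic factors. Let $Q\trianglelefteq R$ be consecutive terms, with $R$ small. We show that $Q$ is small, considering only $W$ with $\Gamma_W\le P$.

If $R=Q\rtimes\langle t\rangle$, take $W$ to be $t$-invariant and write $R=\langle\Gamma_W,t,F\rangle$ with $F\subset Q$ finite. Then $Q$ is generated by $\Gamma_W$ and the sets $t^nFt^{-n}$, so part (1) applies.

If $R/Q$ is finite, take a transversal $E\ni1$ and put $W'=\sum_{g\in E}g^{-1}W$. Write $R=\langle\Gamma_{W'},F\rangle$ with $F$ finite. By Schreier's lemma, $Q$ is generated by finitely many elements and the groups $g\Gamma_{W'}g^{-1}\le\Gamma_W$, $g\in E$. ∎

*Proof of Theorem 3.1.* We prove the following by induction on $k$.

> $(I_k)$ For every $W$, the group $\Gamma_WN_k$ contains a normal subgroup $P$ of $\Gamma$ such that $P$ contains some $\Gamma_{W'}$ and $\Gamma/P$ is virtually polycyclic.

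The statement $(I_0)$ is trivial. Also $(I_k)$ implies $\Gamma=B\Gamma_WN_k$ for a cyclic product $B$, so $(I_d)$ gives the theorem. Assume $(I_k)$, and write $N=N_k$, $M=N_{k+1}$.

*Claim: for every $W$, either $N_WM$ has finite index in $N$, or $N/N_WM$ is a finitely generated abelian group.*

This is clear if $N/M$ is compact, so assume $N/M$ is abelian. The subgroup $P$ in $(I_k)$ is small by Lemma 3.3(2), and $\Gamma_WN/P$ is finitely generated. So $\Gamma_WN=\langle\Gamma_W,F\rangle$ for a finite set $F$, which we may take in $N$. The image of $F$ then generates $Q=N/N_WM$ as a $\Gamma_WN$-module.

Let $a\in F$ and $W'=W+aW$. For $g\in\Gamma_{W'}$, the elements $gag^{-1}$ and $a$ agree on $W$. Hence $\Gamma_{W'}N$ fixes the class of $a$ in $Q$. By $(I_k)$ we have $\Gamma=B\Gamma_{W'}N$ for a cyclic product $B$. So the $\Gamma_WN$-orbit of this class lies in the image of $\{bab^{-1}:b\in B\}$. By repeated use of Lemma 3.3(1), this set lies in a small subgroup of $N$. The image of a small subgroup of $N$ in $Q$ is finitely generated, which proves the claim.

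Now fix $W$. The claim gives $N=B_1N_WM$, and $(I_k)$ gives $\Gamma=B_0N\Gamma_W$, with $B_0,B_1$ cyclic products. Thus $\Gamma=B\Gamma_WM$ for $B=B_0B_1$. The span $W'$ of $BW$ is finite-dimensional. The normal core of $\Gamma_WM$ is
$$P'=\bigcap_{b\in B}\Gamma_{bW}M\ \supset\ \Gamma_{W'}M.$$
By $(I_k)$ for $W'$, the group $\Gamma/P'N$ is virtually polycyclic. By the claim for $W'$, the group $P'N/P'$ is finite or finitely generated abelian. So $\Gamma/P'$ is virtually polycyclic, which is $(I_{k+1})$. ∎

Applying the theorem to a permutation module gives the following extension of Passman's result to $\mathcal S$.

**Corollary 3.4.** *If $\Gamma\in\mathcal S$ acts on a set with open stabilizers, and every cyclic subgroup has only finite orbits, then $\Gamma$ has only finite orbits.*

## 4. Compact groups

**Proposition 4.1.** *Let $\Gamma\in\mathcal S$ act pointwise distally on a compact group $K$. If $L\trianglelefteq K$ is closed and $K/L$ is Lie, then $K/\bigcap_{\gamma\in\Gamma}\gamma(L)$ is Lie.*

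*Proof.* Lie groups have no small subgroups. So by (F3), for each $\gamma$, the group $L$ contains a closed $\gamma$-invariant subgroup $L_\gamma\trianglelefteq K$ with $K/L_\gamma$ Lie.

*Case 1: $K$ is abelian.* The group $\Gamma$ acts with open stabilizers on the discrete dual $A=\widehat K$. We must show that every finitely generated subgroup $A_0\le A$ lies in a finitely generated $\Gamma$-invariant subgroup.

For each $\gamma$, the group $A$ is a union of finitely generated $\gamma$-invariant subgroups. By (F2), $\gamma$ is distal on their duals, which are Lie groups. Its eigenvalues on the identity components therefore have modulus one. By Kronecker's theorem they are roots of unity.

Thus Corollary 3.4 applies to the torsion subgroup $A_{\rm tor}$, and Theorem 3.1 applies to $A\otimes\mathbb Q$. The translates of a finitely generated subgroup under a cyclic product generate a finitely generated subgroup. Hence there is a finitely generated $A_1\supset A_0$ whose image in $A/A_{\rm tor}$ is $\Gamma$-invariant.

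Let $\Omega$ be a compact symmetric generating set of $\Gamma$. As stabilizers are open, $\Omega A_1$ generates a finitely generated subgroup of $A_1+A_{\rm tor}$. This subgroup lies in $A_1+F$ for some finite $\Gamma$-invariant subgroup $F\le A_{\rm tor}$. Then $A_1+F$ is $\Gamma$-invariant.

*Case 2: $K^0$ is topologically perfect.* Each $K/L_\gamma$ is a compact Lie group with semisimple identity component. Such a group has only finitely many closed normal subgroups. Indeed, there are finitely many choices for the identity component of such a subgroup. After factoring it out, the subgroup is finite and lies in the finite centralizer of the identity component of the quotient.

So each $\gamma$ has finite orbits on the set of closed normal subgroups of $K$ with Lie quotient. Each such subgroup is the kernel of a finite-dimensional representation. Distinct characters are at $L^2$-distance at least one, so its stabilizer in $\Gamma$ is open. By Corollary 3.4, the $\Gamma$-orbit of $L$ is finite, which suffices.

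*The general case.* By (F2) we may assume $\bigcap_\gamma\gamma(L)=\{e\}$, and we must show that $K$ is Lie. Let $Z$ be the identity component of the centre of $K^0$. Case 1 shows that $Z$ is a finite-dimensional torus, so its centralizer $C_K(Z)$ is open. Since $K^0/Z$ is topologically perfect, Case 2 applies to $K/Z$. Hence $K/R$ is Lie, where
$$R=C_K(Z)\cap\bigcap_\gamma\gamma(LZ).$$
We have $R=(R\cap L)Z$ with $Z$ central in $R$. So the $\Gamma$-invariant group $[R,R]$ lies in $L$ and is trivial. By Case 1, $R$ is Lie. Therefore $K$ is Lie. ∎

## 5. Totally disconnected groups

We prove Theorem B(1). Since $\Gamma^0$ acts trivially on $G$, we may assume that $\Gamma$ is totally disconnected. We use three elementary observations.

* Every open $H$-invariant subgroup of $G$ contains $T_H$.
* Passing to a finite-index subgroup of $H$ does not change $T_H$, because $C(\gamma^n)=C(\gamma)$ for $n\geq1$.
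* The stabilizer in $\Gamma$ of a compact open subgroup of $G$ is open.

Call $H\le\Gamma$ *good* if there is an open $H$-invariant subgroup $O\le G$ such that $T_H\trianglelefteq O$, the quotient $O/T_H$ is compact, and $H$ has finite orbits on the open subgroups of $O/T_H$. We call $O$ a *witness*. Intersecting over orbits shows that $O/T_H$ then has arbitrarily small open $H$-invariant subgroups. Conjugates of good subgroups are good. We must prove that $\Gamma$ is good.

**Lemma 5.1.** *Let $H\le\Gamma$ be cyclic, or open and compactly generated. Suppose $S\trianglelefteq O$ are closed $H$-invariant subgroups of $G$, with $O$ open, $O/S$ compact and $S\le T_H$. Then $H$ is good.*

*Proof.* By (F5), the contraction group of $\gamma\in H$ on $O/S$ is $C(\gamma)S/S$. Contraction groups in compact groups are normal, since there is a base of conjugation-invariant identity neighbourhoods. Hence $T_H\trianglelefteq O$.

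By (F5) and (F1), $H$ acts pointwise distally on the profinite group $O/T_H$. Apply Proposition 4.1, giving $H$ the discrete topology in the cyclic case. Every open subgroup of $O/T_H$ contains an open $H$-invariant normal subgroup, and so has finite orbit. ∎

By this lemma and (F6), cyclic subgroups are good. Compact open subgroups of $\Gamma$ are also good: they preserve a compact open subgroup $O$ of $G$, and we can take $S=\{e\}$.

**Lemma 5.2.** *Let $H\le\Gamma$ be open and compactly generated, and generated by subgroups $J_1,\dots,J_r$. Suppose a compact open subgroup $U\le G$ normalizes each $T_{J_i}$, and each $UT_{J_i}$ is $J_i$-invariant. Then $H$ is good.*

*Proof.* Let $S\le T_H$ be the closed subgroup generated by all $h(T_{J_i})$ with $h\in H$. It is $H$-invariant. For $g\in J_i$ we have $g(US)\subset UT_{J_i}S=US$. So the set $US$ is $H$-invariant, and so is its inverse $SU$.

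Let $u\in U$ and $h\in H$. Since $SU=S\,h(U)$, we can write $u=s\,h(u')$ with $s\in S$ and $u'\in U$. Then
$$u\,h(T_{J_i})\,u^{-1}=s\,h(T_{J_i})\,s^{-1}\subset S.$$
Thus $U$ normalizes $S$, and Lemma 5.1 applies with $O=US$. ∎

*Proof of Theorem B(1).* We show by induction on $k$ that there is a good, open, compactly generated $H\le\Gamma$ such that $HN_k$ has finite index in $\Gamma$. For $k=0$, take any compact open subgroup.

Suppose $H$ works for $N=N_k$, and put $M=N_{k+1}$. If $N/M$ is compact, then $HM$ has finite index in $HN$, so $H$ still works.

Suppose $N/M$ is abelian. The open finite-index subgroup $HN$ is compactly generated, and $H$ is open. Hence $HN=\langle H,a_1,\dots,a_r\rangle$ with $a_i\in N$.

The groups $H$, $a_iHa_i^{-1}$ and $\langle a_i\rangle$ are all good. Choose a compact open subgroup $U_0\le G$ contained in a witness for each of them. Choose an open $H$-invariant subgroup $O'\le U_0T_H$, and set $U=U_0\cap O'$. Then $UT_H=O'$ is $H$-invariant.

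By the finite-orbit condition, there are an open finite-index subgroup $H_0\le H$ and an integer $m\ge1$ such that, for every $i$,

* $UT_{a_iHa_i^{-1}}$ is invariant under $a_iH_0a_i^{-1}$;
* $UT_{\langle a_i\rangle}$ is invariant under $a_i^m$.

By Lemma 5.2, the open compactly generated group
$$H^+=\langle H,\ a_iH_0a_i^{-1},\ a_i^m\ :\ 1\le i\le r\rangle$$
is good. Also $H^+N=HN$.

The abelian group $Q=N/(H^+\cap N)M$ is generated by the $H$-conjugates of the classes of the $a_i$. These classes have finite order. They are fixed by $H_0$, because $a_iha_i^{-1}h^{-1}\in H^+\cap N$ for $h\in H_0$. So $Q$ is finite. Hence $H^+M$ has finite index in $HN$, which completes the induction.

For $k=d$ we obtain a good subgroup $H$ of finite index, with a witness $O$. Then $T_\Gamma=T_H$, and the finite intersection $\bigcap_{\gamma\in\Gamma}\gamma(O)$ is a witness for $\Gamma$. ∎

## 6. Proofs of Theorems A and B(2)

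*Proof of Theorem A.* Clearly (1) implies (2), and (2) is equivalent to (3) by (F1). Assume (2).

By (F2), the action on $G/G^0$ is pointwise distal, so its contraction groups are trivial. By Theorem B(1), $G/G^0$ has a compact open invariant subgroup. Its preimage $O\le G$ is open, invariant and almost connected. Let $K$ be the largest compact normal subgroup of $O$. It is $\Gamma$-invariant, and $O/K$ is Lie.

The group $O$ has arbitrarily small compact normal subgroups $L$ with $O/L$ Lie. Each lies in $K$. The subgroup $L^*=\bigcap_\gamma\gamma(L)$ is $\Gamma$-invariant and normal in $O$. By Proposition 4.1, $K/L^*$ is Lie, and hence so is $O/L^*$. Thus $O$ is $\Gamma$-Lie projective. By (F4), $\Gamma$ acts distally on $O$.

If $x\in G$ and $e\in\overline{\Gamma x}$, then $x\in O$, because $O$ is open and invariant. So $x=e$, which proves (1).

If $G$ is Lie projective, choose the subgroups $L$ to be normal in $G$. Then $L^*$ is normal in $G$, and $G/L^*$ has the open Lie subgroup $O/L^*$. So $G$ is $\Gamma$-Lie projective. ∎

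*Proof of Theorem B(2).* By (F7) and (F2), $T_\Gamma$ is normal and the action on $G/T_\Gamma$ is pointwise distal. It is distal by Theorem A.

Ergodicity follows from Mautner's argument. Let $f\in L^2(T_\Gamma)$ be $\Gamma$-invariant, and let $\lambda$ denote left translation. For $x\in C(\gamma)$,
$$\|\lambda(x)f-f\|=\|\lambda(\gamma^n(x))f-f\|\longrightarrow0.$$
So $f$ is invariant under translation by a dense subgroup, and is constant. ∎

## 7. An elementary amenable counterexample

To prove Theorem C, we construct an infinite transitive permutation group in which every element has only finite orbits.

Let $X=\bigsqcup_{i\ge1}X_i$, where $X_i=\{i\}\times\mathbb Z/(2\cdot i!)$. Put $t(i,m)=(i,m+1)$. Let $\tau_{i,m}$ be the transposition of $(i,i!+m)$ and $(i+1,m)$.

Let $A=(\mathbb Z/2)^2$. As in the construction of Grigorchuk's group, let $\chi_1,\chi_2,\dots$ run periodically through the three nonzero homomorphisms $A\to\mathbb Z/2$. Every element of $A$ is killed by infinitely many $\chi_i$. Let $a\in A$ act on $X$ as the product of disjoint transpositions $\prod_i\tau_{i,0}^{\chi_i(a)}$. The finitely generated group $\Gamma=\langle t,A\rangle$ is transitive on $X$.

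*The group $\Gamma$ is (locally finite)-by-cyclic.* Fix $R\ge1$ and put $L_R=\langle t^mAt^{-m}:|m|\le R\rangle$. Let $D_i$ be the union of the supports of the $\tau_{i,m}$ with $|m|\le R$. When $i!>2R$, these transpositions are disjoint, and $D_i$ meets no other $D_j$. So $L_R$ preserves the finite set $\bigcup_{i!\le2R}D_i$. Outside this set, each $h\in L_R$ acts as
$$\prod_{i!>2R}\ \prod_{|m|\le R}\tau_{i,m}^{\chi_i(f(m))} \tag{5}$$
for some function $f:\{-R,\dots,R\}\to A$. Hence $L_R$ is finite. The union of the $L_R$ is a locally finite normal subgroup, and the quotient is generated by $t$.

*Every $g\in\Gamma$ has only finite orbits.* After replacing $g$ by its inverse if necessary, write $g=t^kh$ with $k\ge0$ and $h\in L_R$. If $k=0$, then $g$ has finite order. So let $k>0$, and let $f$ be as in (5).

Suppose $g$ has an infinite orbit. Choose $j\ge k$ with $(j-1)!>2R+k$. Some forward tail of the orbit lies in $\bigcup_{i\ge j}X_i$. Along this tail, the second coordinate has a constant residue $r$ modulo $k$. Choose $i$, larger than the first coordinate of the initial point of the tail, such that
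$$\chi_i\Big(\sum_{|m|\le R,\ m\equiv r\ (\mathrm{mod}\ k)}f(m)\Big)=0. \tag{6}$$

Put $Y=X_1\cup\dots\cup X_i$. The tail starts in $Y\setminus D_i$. This set is preserved by $h$, so $g$ maps it into $Y$. Whenever the tail enters $D_i$ from this set, it does so at $(i,i!+m)$, where $m$ is the least integer in $[-R,R]$ congruent to $r$. It then passes through the supports of $\tau_{i,m},\tau_{i,m+k},\dots$ until it leaves $D_i$. At the support of $\tau_{i,m'}$, it switches between $X_i$ and $X_{i+1}$ exactly when $\chi_i(f(m'))=1$.

By (6) the number of switches is even, so the tail leaves $D_i$ inside $X_i$. It therefore stays in the finite set $Y\cup D_i$, a contradiction.

*The action.* Let $\Gamma$ act on $K=(\mathbb Z/2)^X$ by permuting coordinates. Each $g\in\Gamma$ has finite orbits on $X$, so $K$ has arbitrarily small open $g$-invariant subgroups. Thus the action is pointwise distal.

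Since $X$ is infinite and $\Gamma$ is transitive, the orbit of the indicator function of a point accumulates at $0$. So the action is not distal. Every nonempty finite subset of $X$ has infinite orbit, and hence so does every nontrivial character of $K$. So the action is ergodic. This proves Theorem C. ∎
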